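\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\L{{\mathcal L}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\Rel{{\mathcal R}}

\begin{document}

\title[A short proof of the non-exponential Sanov and Schilder theorems]{A short proof of the non-exponential Sanov and Schilder theorems on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Backhoff-Veraguas, Lacker and Tangpi extended the Laplace principles of Sanov and Schilder for Brownian motion by replacing the quadratic cost of a drift with a general convex cost. We give a short, self-contained proof of both theorems under the original hypotheses. We work with the set of all pairs (law, cost) obtained by adding a drift to a Brownian motion. This set is convex, and every control of the $n$-th problem yields a random point of it whose law component is, on average, within $n^{-1/2}$ of the empirical measure. The proof needs no dynamic programming, measurable selection or convex duality, and no lower semicontinuity of the cost as a function of the law.
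\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a direct proof of the two limit theorems of Backhoff-Veraguas, Lacker and Tangpi \cite{BLT}. They describe the asymptotics of a functional $\rho^g$ on Wiener space, built from a convex cost $g$ for drifts. When $g$ is quadratic, $\rho^g$ is the logarithmic Laplace transform and the results are the theorems of Sanov and Schilder. The general case has applications to backward stochastic differential equations, Schr\"odinger problems and mean field control \cite{BLT}, and to path-dependent vanishing viscosity limits \cite{BK}.

The harder of the two is the Sanov-type theorem. The only proof we know is that of \cite{BLT}, which reduces it to an abstract theorem of Lacker \cite{Lacker}. The reduction starts with a variational formula of Bou\'e--Dupuis type. Dynamic programming and measurable selection then identify the pre-limit quantity with an $n$-fold iterate of $\rho^g$. The abstract theorem requires a penalty with compact sublevel sets, which the natural penalty need not have. A relaxed penalty is therefore introduced and shown to be convex, lower semicontinuous and inf-compact, and the iterates for the two penalties are compared.

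We keep only the variational formula, in the form the theorems need, and give it a shorter proof. The other steps, including the abstract theorem, are replaced by one observation. Condition each of the $n$ controlled pieces of the path on the preceding ones, and average the resulting laws and costs. This average is attained by a control of the limiting problem, namely the one that picks a piece at random. It can thus be compared with the limiting value \emph{for each fixed $n$}. We never identify a limit of nearly optimal controls, which is why lower semicontinuity plays no role.

The individual tools are known. Comparing an empirical measure with an average of conditional laws by a martingale estimate goes back to Dupuis and Ellis \cite{DE}, whose method underlies \cite{Lacker}. Hu, Li and Li \cite{HLL} make a similar comparison at fixed $n$ in their proof of Peng's law of large numbers. The variational formula descends from Bou\'e and Dupuis \cite{BD} and Lehec \cite{Lehec}. Truncating and shrinking a drift, mixing two drifts by a coin toss, and the use of the innovation theorem \cite{FKK} all appear in \cite{BLT}. Delaying a drift to make its equation strongly solvable was used in the entropic case by Hartmann \cite{Hartmann}; here it replaces the Lusin--Tietze approximation of \cite{BLT}. Our contribution is an arrangement of these tools that makes the rest of the original argument unnecessary.

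\section{Setting and main results}\label{sec:setting}

We write $\C$ for the space of continuous paths $[0,1]\to\R^d$ with the uniform norm, $\C_0$ for the paths starting at $0$, $W$ for the coordinate process and $P$ for Wiener measure. The set $\P(\C)$ of probability measures on $\C$ carries the weak topology, and $\Q:=\{Q\in\P(\C):Q\ll P\}$. A Borel function $q:[0,1]\times\C\to\R^d$ is \emph{progressive} if $q(t,\omega)=q(t,\omega(\cdot\wedge t))$, and $\L_b$ is the set of bounded progressive functions. Completing the filtration gives no further processes, up to $dt\otimes dP$-null sets.

The cost $g:[0,1]\times\R^d\to\R\cup\{\infty\}$ satisfies the standing assumption of \cite{BLT}:
\begin{itemize}
\item[(TI)] $g$ is measurable and bounded below, and $\inf_t g(t,x)/|x|\to\infty$ as $|x|\to\infty$. Each $g(t,\cdot)$ is convex, proper and lower semicontinuous. The relative interior $\Rel$ of its effective domain does not depend on $t$ and contains $0$. For every $r\ge0$,
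\begin{equation}\label{eq:integrability}
t\mapsto\sup\{g(t,x):x\in\Rel,\ |x|\le r\}\quad\text{is integrable on }[0,1].
\end{equation}
\end{itemize}
By elementary convex analysis \cite[Theorems 6.1, 6.3 and 10.1]{Rock}, the effective domain lies in $\overline\Rel$, we have $\lambda\overline\Rel\subset\Rel$ for $0\le\lambda<1$, and $g(t,\cdot)$ is continuous on $\Rel$.

We use two textbook forms of Girsanov's theorem; see \cite[Chapter 7]{LS}.
\begin{itemize}
\item[(G1)] Each $Q\in\Q$ has a progressive drift $q^Q$, unique up to $dt\otimes dQ$-null sets, such that $\int_0^1|q^Q|^2dt<\infty$ $Q$-a.s.\ and $W-\int_0^\cdot q^Q\,dt$ is a $Q$-Brownian motion. It is the integrand in the exponential formula for $dQ/dP$.
\item[(G2)] For $b\in\L_b$, let $P^b$ have density $Z^b:=\exp(\int_0^1b\,dW-\frac12\int_0^1|b|^2dt)$ with respect to $P$. Then $P^b\in\Q$ and $q^{P^b}=b$. If $X$ is a continuous adapted process on some filtered probability space and $X-\int_0^\cdot b(t,X)\,dt$ is a standard Brownian motion there, then $X$ has law $P^b$.
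\end{itemize}
For $Q\in\Q$, a bounded measurable $\Phi:\C\to\R$ and $q\in\L_b$, define
\begin{gather*}
\alpha^g(Q):=\E^Q\int_0^1g(t,q^Q(t))\,dt,\qquad
\rho^g(\Phi):=\sup_{Q\in\Q}\big(\E^Q[\Phi]-\alpha^g(Q)\big),\\
Q^q:=P\circ\Big(W+\int_0^\cdot q(t,W)\,dt\Big)^{-1}.
\end{gather*}
The measures $Q^q$ and $P^q$ differ in general: in the first, $q$ is evaluated on the noise, and in the second, on the state.

\subsection{Limit theorems}

The following are Theorems 2.2 and 2.3 of \cite{BLT}. Cut a path $\omega$ into the rescaled pieces
\[
\omega_{(n,k)}(t):=\sqrt n\,\Big(\omega\big(\tfrac{k-1+t}{n}\big)-\omega\big(\tfrac{k-1}{n}\big)\Big),\qquad t\in[0,1],\quad k=1,\dots,n.
\]

\begin{theorem}\label{th:sanov}
The functions $G_n(t,x):=g(nt-\lfloor nt\rfloor,x/\sqrt n)$ satisfy \textup{(TI)}. For all $F\in C_b(\P(\C))$,
\begin{align*}
\lim_{n\to\infty}\rho^{G_n}\bigg(F\Big(\frac1n\sum_{k=1}^n\delta_{W_{(n,k)}}\Big)\bigg)
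&=\sup_{Q\in\Q}\big(F(Q)-\alpha^g(Q)\big)\\
&=\sup_{q\in\L_b}\Big(F(Q^q)-\E\int_0^1g(t,q(t))\,dt\Big).
\end{align*}
\end{theorem}

Put $I(\omega):=\int_0^1g(t,\dot\omega(t))\,dt$ for absolutely continuous $\omega$, and $I(\omega):=\infty$ otherwise.

\begin{theorem}\label{th:schilder}
The functions $g_n(t,x):=g(t,x/\sqrt n)$ satisfy \textup{(TI)}. For all $F\in C_b(\C)$,
\[
\lim_{n\to\infty}\rho^{g_n}\big(F(W/\sqrt n)\big)=\sup_{\omega\in\C_0}\big(F(\omega)-I(\omega)\big).
\]
If $g$ does not depend on $t$ and $F(\omega)=h(\omega(1))$ with $h\in C_b(\R^d)$, the limit is $\sup_{x\in\R^d}(h(x)-g(x))$.
\end{theorem}

That $G_n$ and $g_n$ satisfy (TI), with $\sqrt n\,\Rel$ in place of $\Rel$, follows by a change of variables. Adding a constant to $g$ shifts both sides of each theorem equally, so \emph{we assume $g\ge0$ from now on}.

\subsection{Outline}
Section \ref{sec:control} establishes the variational formula and deduces Theorem \ref{th:schilder}. Theorem \ref{th:sanov} is proved in Section \ref{sec:sanov}. Section \ref{sec:extensions} records two by-products, and the appendix contains a routine tightness argument.

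\section{The control representation}\label{sec:control}

A \emph{control} is a progressively measurable process $a$ with $\E\int_0^1g(t,a(t))\,dt<\infty$, defined on any complete filtered probability space $(\Omega,\PP)$ that carries a standard Brownian motion $B$ for its filtration. By coercivity, $\int_0^1|a|\,dt<\infty$ a.s. The \emph{outcome} of $a$ is the pair
\[
(\mu,c):=\bigg(\mathrm{Law}\Big(B+\int_0^\cdot a(t)\,dt\Big),\ \E\int_0^1g(t,a(t))\,dt\bigg).
\]
Let $\A\subset\P(\C)\times[0,\infty)$ be the set of all outcomes. It is nonempty, since $a=0$ is a control.

The set $\A$ is \emph{convex}. Indeed, given two controls, toss a coin at time zero to decide which one to run. Formally, take the disjoint union of the two filtered spaces, with weights $\lambda$ and $1-\lambda$.

\begin{proposition}\label{pr:rep}
For every $H\in C_b(\P(\C))$,
\[
\sup_{Q\in\Q}\big(H(Q)-\alpha^g(Q)\big)
=\sup_{q\in\L_b}\Big(H(Q^q)-\E\int_0^1g(t,q(t))\,dt\Big)
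=\sup_{(\mu,c)\in\A}\big(H(\mu)-c\big).
\]
\end{proposition}

The first equality is proved in \cite[Theorem 3.1]{BLT} for all bounded $H$ that are continuous in total variation. Weakly continuous $H$ suffice for the limit theorems.

\begin{proof}
Each term of finite cost in the first two suprema comes from a control: take $a=q^Q$ under $Q$, by (G1), or $a=q$ under $P$. So neither supremum exceeds the third. For the converse, fix a control $a$ with outcome $(\mu,c)$. We modify it three times, losing arbitrarily little in $H(\mu)-c$, until its outcome appears in both of the first two suprema.

\emph{Step 1: Truncation.} Let $K_m:=\{x\in\overline\Rel:|x|\le m\}$ and $a_m:=(1-\frac1m)\,a\,1_{\{a\in K_m\}}$. Since the cost is finite, $a\in\overline\Rel$ holds $dt\otimes d\PP$-a.e. Hence $\int_0^1|a_m-a|\,dt\to0$ a.s. By convexity and $g\ge0$, we also have almost everywhere
\[
g(t,a_m)\le g(t,a)+\big(\tfrac1m+1_{\{|a|>m\}}\big)\,g(t,0).
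\]
As $g(\cdot,0)$ is integrable, the outcomes of $a_m$ satisfy $\mu_m\to\mu$ and $\limsup_m c_m\le c$. The values of $a_m$ lie in $(1-\frac1m)K_m\subset\Rel$. We may therefore assume that $a$ takes values in a compact convex set $K$ with $0\in K\subset\Rel$.

\emph{Step 2: Projection.} Let $X:=B+\int_0^\cdot a\,dt$. On the probability space $([0,1]\times\Omega,\,dt\otimes d\PP)$, consider the conditional law of $a(t)$ given $T:=(t,X(\cdot\wedge t))$. Its mean has the form $b(t,X)$ with $b$ progressive and $K$-valued. Jensen's inequality gives
\[
\E\int_0^1g(t,b(t,X))\,dt\le c.
\]
Put $M:=X-\int_0^\cdot b(t,X)\,dt$. Let $s<u$, and let $\xi$ be a bounded measurable function of $X(\cdot\wedge s)$. Then $\xi1_{(s,u]}(t)$ is a function of $T$, so
\[
\E\big[\xi\,(M(u)-M(s))\big]=\E\big[\xi\,(B(u)-B(s))\big]+\E\int_s^u\xi\,\big(a(t)-b(t,X)\big)\,dt=0.
\]
Thus $M$ is a continuous martingale in the filtration of $X$. It has the same quadratic covariation as $B$, so it is a Brownian motion by L\'evy's theorem. By (G2), $\mu=P^b$ and $\alpha^g(P^b)\le c$.

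\emph{Step 3: Delay.} For $\delta>0$, let $b_\delta(t,\omega):=b(t-\delta,\omega)$ if $t\ge\delta$, and $b_\delta(t,\omega):=0$ otherwise. This function is progressive and $K$-valued. For every $\omega$, continuity of translations gives $b_\delta(\cdot,\omega)\to b(\cdot,\omega)$ in $L^2[0,1]$ as $\delta\downarrow0$. By the It\^o isometry, $Z^{b_\delta}\to Z^b$ in probability, and hence in $L^1(P)$ by Scheff\'e's lemma. On $K$, the function $g(t,\cdot)$ is continuous and, by \eqref{eq:integrability}, bounded by an integrable function of $t$. So $\int_0^1g(t,b_\delta(t,\omega))\,dt\to\int_0^1g(t,b(t,\omega))\,dt$ for every $\omega$, with a bound independent of $\delta$ and $\omega$. Therefore
\[
P^{b_\delta}\to P^b\qquad\text{and}\qquad\alpha^g(P^{b_\delta})\to\alpha^g(P^b).
\]

It remains to see that $(P^{b_\delta},\alpha^g(P^{b_\delta}))$ also appears in the second supremum. Since $b_\delta(t,\cdot)$ depends only on the path up to time $t-\delta$, the equation
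\[
Y(t)=W(t)+\int_0^tb_\delta(s,Y)\,ds
\]
is solved by integrating successively over $[0,\delta]$, $[\delta,2\delta]$, and so on. The solution is a non-anticipating Borel function of $W$, so $q(t,W):=b_\delta(t,Y)$ defines an element of $\L_b$. By (G2), the law $Q^q$ of $Y$ under $P$ is $P^{b_\delta}$. Consequently $\E\int_0^1g(t,q(t))\,dt=\alpha^g(P^{b_\delta})$.
\end{proof}

Both upper bounds rest on the next two lemmas. The first follows from coercivity and is proved in Appendix \ref{sec:appendix}.

\begin{lemma}\label{le:tight}
For every $M>0$, the sets $\{\omega\in\C_0:I(\omega)\le M\}$ and $\{\mu:(\mu,c)\in\A\text{ for some }c\le M\}$ are relatively compact in $\C$ and $\P(\C)$, respectively.
\end{lemma}

\begin{lemma}\label{le:pointwise}
Let $(E,\Delta)$ be a metric space and $F\in C_b(E)$. Let $S\subset E\times[0,\infty)$ be nonempty, with $\{x:(x,c)\in S\text{ for some }c\le M\}$ relatively compact for every $M$. Put $V:=\sup_{(x,c)\in S}(F(x)-c)$. Then for each $\epsilon>0$ there is $C<\infty$ such that
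\begin{equation}\label{eq:pointwise}
F(y)-c\le V+\epsilon+C\,\Delta(x,y)\qquad\text{for all }(x,c)\in S,\ y\in E.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $(x_m,c_m)\in S$ and $y_m\in E$ with $F(y_m)-c_m>V+\epsilon+m\Delta(x_m,y_m)$. Since $F$ is bounded, $(c_m)$ is bounded and $\Delta(x_m,y_m)\to0$. Along a subsequence, $x_m$ and $y_m$ thus converge to a common limit. But $V\ge F(x_m)-c_m$ gives $F(y_m)-F(x_m)>\epsilon$, contradicting continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schilder}]
Apply Proposition \ref{pr:rep} to $g_n$ and $H(\mu)=\int F(\omega/\sqrt n)\,\mu(d\omega)$, and rescale the controls by $\sqrt n$. With $A:=\int_0^\cdot a\,dt$, this gives
\[
\rho^{g_n}\big(F(W/\sqrt n)\big)=\sup_a\,\E\big[F(A+B/\sqrt n)-I(A)\big],
\]
where $a$ runs over the controls for $g$. Let $V:=\sup_{\C_0}(F-I)$. Deterministic controls and dominated convergence show that the lower limit is at least $V$. By Lemma \ref{le:tight}, we may apply Lemma \ref{le:pointwise} to $S=\{(\omega,I(\omega)):\omega\in\C_0,\ I(\omega)<\infty\}$. It bounds the supremum by $V+\epsilon+C\,\E\|W\|_\infty/\sqrt n$. Let $n\to\infty$ and then $\epsilon\downarrow0$. For the last assertion, Jensen's inequality gives $I(\omega)\ge g(\omega(1))$ on $\C_0$, with equality for linear paths.
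\end{proof}

\section{The Sanov-type theorem}\label{sec:sanov}

Fix $F\in C_b(\P(\C))$ and let
\[
V:=\sup_{(\mu,c)\in\A}\big(F(\mu)-c\big),\qquad R_n:=\rho^{G_n}\bigg(F\Big(\frac1n\sum_{k=1}^n\delta_{W_{(n,k)}}\Big)\bigg).
\]
By Proposition \ref{pr:rep}, both suprema in Theorem \ref{th:sanov} equal $V$. We have to show that $R_n\to V$.

\subsection{Rescaling}
Write $W_k:=W_{(n,k)}$. Under $P$, these are independent Brownian motions. For $q\in\L_b$, put $q_k(s):=n^{-1/2}q\big(\frac{k-1+s}{n}\big)$. A change of variables shows that the $k$-th piece of $W+\int_0^\cdot q\,dt$ is
\[
X_k:=W_k+\int_0^\cdot q_k(s)\,ds,
\]
and that $\int_0^1G_n(t,q(t))\,dt=\frac1n\sum_k\int_0^1g(s,q_k(s))\,ds$. Let $L_n:=\frac1n\sum_k\delta_{X_k}$. The map $\omega\mapsto F(\frac1n\sum_k\delta_{\omega_{(n,k)}})$ is bounded and continuous. Applying Proposition \ref{pr:rep} to $G_n$, with $H(\mu)$ the $\mu$-integral of this map, we obtain
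\begin{equation}\label{eq:rescaled}
R_n=\sup_{q\in\L_b}\E\bigg[F(L_n)-\frac1n\sum_{k=1}^n\int_0^1g(s,q_k(s))\,ds\bigg].
\end{equation}

\subsection{Conditioning on the earlier pieces}
Fix $q\in\L_b$ with finite expected cost in \eqref{eq:rescaled}, and let $\G_k:=\sigma(W_1,\dots,W_k)$. The path of $W$ up to time $\frac{k-1+s}{n}$ is a Borel function of $W_1,\dots,W_{k-1}$ and $W_k(\cdot\wedge s)$. So $X_k$ is $\G_k$-measurable, and freezing $W_1,\dots,W_{k-1}$ turns $q_k$ into a bounded progressive function of $W_k$. Let $\mu_k$ and $c_k$ be the law and the cost that this frozen function produces. By independence and Fubini's theorem,
\[
\mu_k=\mathrm{Law}(X_k\mid\G_{k-1}),\qquad c_k=\E\Big[\int_0^1g(s,q_k(s))\,ds\;\Big|\;\G_{k-1}\Big].
\]
In particular, $c_k<\infty$ a.s., so $(\mu_k,c_k)\in\A$ a.s. Since $\A$ is convex,
\begin{equation}\label{eq:average}
(\bar\mu,\bar c):=\frac1n\sum_{k=1}^n(\mu_k,c_k)\in\A\qquad\text{a.s.}
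\end{equation}

Choose continuous functions $f_j:\C\to[-1,1]$, $j\ge1$, whose integrals determine weak convergence \cite[Theorem II.6.6]{Par}. Then
\[
\Delta(\mu,\nu):=\sum_{j\ge1}2^{-j}\Big|\int f_j\,d(\mu-\nu)\Big|
\]
metrizes $\P(\C)$. For each $j$, the variables $f_j(X_k)-\int f_j\,d\mu_k$, $k=1,\dots,n$, are martingale differences of variance at most $1$. Their average is $\int f_j\,d(L_n-\bar\mu)$, and it has $L^2$-norm at most $n^{-1/2}$. Summing over $j$ gives
\begin{equation}\label{eq:lln}
\E\,\Delta(L_n,\bar\mu)\le n^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{th:sanov}}
\emph{Upper bound.} Let $\epsilon>0$. By Lemma \ref{le:tight}, Lemma \ref{le:pointwise} applies to $S=\A$. It provides a constant $C$ that depends neither on $n$ nor on $q$. For any $q$ of finite expected cost, the expectation in \eqref{eq:rescaled} equals $\E[F(L_n)-\bar c\,]$. By \eqref{eq:average}, \eqref{eq:pointwise} and \eqref{eq:lln},
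\[
\E\big[F(L_n)-\bar c\,\big]\le V+\epsilon+C\,\E\,\Delta(L_n,\bar\mu)\le V+\epsilon+\frac{C}{\sqrt n}.
\]
Take the supremum over $q$, then let $n\to\infty$ and $\epsilon\downarrow0$. This gives $\limsup_nR_n\le V$.

\emph{Lower bound.} Take $p\in\L_b$ with $c:=\E\int_0^1g(t,p(t))\,dt<\infty$, and run it afresh on each piece. That is, let
\[
q(t):=\sqrt n\,p(nt-k+1,W_k)\qquad\text{for }\tfrac{k-1}{n}\le t<\tfrac kn,
\]
and $q(1):=0$. Then $q\in\L_b$ and $(\bar\mu,\bar c)=(Q^p,c)$. By \eqref{eq:lln}, $L_n\to Q^p$ in probability, so \eqref{eq:rescaled} yields $\liminf_nR_n\ge F(Q^p)-c$. The supremum of the right-hand side over $p$ is $V$, by Proposition \ref{pr:rep}. \qed

\section{Two extensions}\label{sec:extensions}

\subsection{A rate of convergence}
Suppose that $F\in C_b(\P(\C))$ is $\ell$-Lipschitz for $\Delta$. Then \eqref{eq:pointwise} holds with $\epsilon=0$ and $C=\ell$. In the lower bound, \eqref{eq:lln} gives $\E F(L_n)\ge F(Q^p)-\ell/\sqrt n$. Hence $|R_n-V|\le\ell/\sqrt n$ for every $n$ and every $g$ satisfying (TI).

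\subsection{Barrier costs}
Condition \eqref{eq:integrability} was used only to bound $g(t,\cdot)$ on compact subsets of $\Rel$. Both limits therefore remain valid if one assumes only that $\sup_{x\in K}g(\cdot,x)$ is integrable for each compact $K\subset\Rel$. This allows costs that (TI) excludes, such as $g(x)=-\log(1-|x|^2)$ for $|x|<1$ and $g(x)=\infty$ otherwise.

\appendix
\section{Proof of Lemma \ref{le:tight}}\label{sec:appendix}

Given $\lambda>0$, coercivity and $g\ge0$ provide $N$ such that $|x|\le N+g(t,x)/\lambda$ for all $t$ and $x$. Thus $I(\omega)\le M$ implies $|\omega(t)-\omega(s)|\le N|t-s|+M/\lambda$. As $\lambda$ is arbitrary, the first set is equicontinuous, and the Arzel\`a--Ascoli theorem applies.

For the second set, fix $\eta>0$. The closure $\Gamma$ of $\{\omega\in\C_0:I(\omega)\le M/\eta\}$ is compact by the first part. Choose a compact $\Gamma'\subset\C$ with $P(\Gamma')\ge1-\eta$. If a control $a$ has outcome $(\mu,c)$ with $c\le M$, Markov's inequality gives $\PP(\int_0^\cdot a\,dt\notin\Gamma)\le\eta$. Hence $\mu(\Gamma+\Gamma')\ge1-2\eta$. The set $\Gamma+\Gamma'$ is compact and does not depend on $a$, so Prokhorov's theorem completes the proof. \qed

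\end{document}
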